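\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\Lip}{\mathcal L}
\newcommand{\Ball}{\mathcal B}
\newcommand{\Kin}{\mathcal T}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\epi}{\operatorname{epi}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\qedtext}{\mbox{}\hfill$\Box$\medskip}

\title{Generic well-posedness, energy conservation and convergence of time-integration methods for elastodynamics with contact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the frictionless dynamic contact of an undamped, linearly elastic body with a rigid obstacle, in dimension two or three. For a dense $G_\delta$ set of obstacles, initial velocities and loads, of any size and on any fixed time interval, we prove that exactly one weak solution satisfies the energy inequality. This solution conserves energy at every instant and is stable under perturbations of the data. For the same data, every consistent and energy-stable approximation converges to it in the energy norm. This applies to the Moreau--Jean, nonsmooth Newmark, HHT and generalized-$\alpha$ schemes, with lumped linear finite elements and a time step that is small compared with the square of the mesh size. The limit does not depend on the coefficient of restitution. The obstacles are given by arbitrary lower semicontinuous gaps, with the topology of Hausdorff and Mosco convergence, and a typical one is very rough. An example with a flat obstacle shows that energy conservation does not hold for all data.

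\smallskip\noindent\textbf{Key-words:} dynamic Signorini problem, impact, energy conservation, generic uniqueness, numerical time integration, convergence.
\end{abstract}

\tableofcontents

\section{Introduction and motivations}

Much of the work on numerical methods for dynamic contact has been guided by the energy balance. Velocity-level constraints \citep{Moreau1988,Laursen1997,Jean1999}, mass redistribution \citep{Khenous2006} and Nitsche's method \citep{Chouly2015} all give some control of the discrete energy; see \citet{Doyen2011} for a comparison. \citet{Acary2014} established dissipation inequalities for the Moreau--Jean scheme and for the nonsmooth Newmark and Hilber--Hughes--Taylor (HHT) schemes of \citet{Chen2013}, and proposed them as a first step towards convergence. For a mesh of an elastic body, three questions remain. Does the computed motion converge when the mesh is refined? Does the limit depend on the coefficient of restitution, which the discrete model needs but the continuous model does not contain? Does the limit conserve energy?

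The main obstruction lies in the continuous problem, which goes back to \citet{Duvaut1976}. For the scalar wave equation, \citet{Lebeau1984} proved existence, uniqueness and energy conservation in a half-space, and \citet{Kim1989} proved existence in smooth bounded domains. Existence is also known for viscoelastic bodies \citep{Eck2005}. Convergence of discretizations has been proved in one space dimension \citep{Schatzman1989,Dabaghi2014} and for classes of systems with finitely many degrees of freedom \citep{Marques1993}. For undamped elasticity in dimension two or three, we know of no published global result on uniqueness, energy conservation or convergence that covers a dense set of data.

In this paper we answer the three questions for generic data, in the sense of Baire. We prove that:
\begin{itemize}
\item for generic data, exactly one weak solution satisfies the energy inequality, and it conserves energy and is stable (Theorem~\ref{Th:main});
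\item for these data, consistency and energy stability imply strong convergence, as in the Lax--Richtmyer theorem for linear problems (Theorem~\ref{Th:main});
\item for these data, the Moreau--Jean and nonsmooth generalized-$\alpha$ schemes converge under a restriction on the time step, whatever the coefficient of restitution (Theorem~\ref{Th:schemes}), and a position-level implicit Euler scheme converges without such a restriction (Proposition~\ref{Prop:Euler});
\item some data must be excluded, because a frictionless impact on a flat obstacle can dissipate energy (Proposition~\ref{Prop:loss}).
\end{itemize}
The Signorini condition is imposed exactly, and the material may be anisotropic with bounded measurable coefficients. On the other hand, the obstacle is part of the generic data. The results do not decide the case of a prescribed smooth obstacle.

Generic uniqueness goes back to \citet{Orlicz1932}. The closest model for our argument is the work of \citet{Lions1996} and \citet{Galeati2026} on the two-dimensional Euler equations, which combines Baire's theorem with a weak--strong uniqueness principle; see also \citet{Brenier2011}. In that setting, global smooth solutions supply the dense set of good data. No such family is available for contact, and our main task is to construct one. We replace the obstacle by a bed of nails, whose homogenized effect is a normal compliance, following \citet{Carbone1980} and \citet{Cioranescu1982}. We then change the load slightly, so that each nail is touched over its whole surface at once and no two nails start to push at the same instant. A relative energy estimate shows that the resulting exact solutions are unique in a class that contains all weak limits of the schemes.

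Section~\ref{Sec:model} describes the model and the space of data. Section~\ref{Sec:energy} discusses the energy balance, and Section~\ref{Sec:schemes} recalls the schemes. The generic result is proved in Section~\ref{Sec:generic} and applied to the schemes in Section~\ref{Sec:conv}. Section~\ref{Sec:conclusion} lists some open questions. Two technical lemmas are proved in the appendices.

\paragraph{Notation} The final time $T>0$ is fixed, and a dot denotes a time derivative. We write $s^\pm=\max(\pm s,0)$, $[F]_s^t=F(t)-F(s)$ and $x_{k+\theta}=(1-\theta)x_k+\theta x_{k+1}$. The letter $C$ stands for constants that may change from line to line.

\section{Elastic bodies with unilateral contact}
\label{Sec:model}

Let $\Omega\subset\RR^d$, $d\in\{2,3\}$, be a bounded connected polyhedron with Lipschitz boundary. The body is clamped on a nonempty union $\Gamma_D$ of closed faces. It may touch the obstacle on a closed face $\Gamma$ disjoint from $\Gamma_D$. We choose coordinates in which $\Gamma\subset\{x_d=0\}$ has the outward normal $n=(0,\dots,0,-1)$. The displacement formally satisfies
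\begin{equation}\label{eq:strong}
\begin{cases}
\rho\ddot u-\operatorname{div}\sigma=f,\qquad \sigma=\mathbb C\,\varepsilon(u)&\text{in }\Omega,\\
0\le\psi-u\cdot n\ \perp\ -\sigma_N\ge0,\qquad\sigma_T=0&\text{on }\Gamma,\\
u(0)=0,\qquad\dot u(0)=v^0,
\end{cases}
\end{equation}
with $u=0$ on $\Gamma_D$ and natural conditions elsewhere. Here $\psi$ is the initial gap. The density $\rho$ and the elasticity tensor $\mathbb C$ are bounded, measurable and uniformly positive, and $\mathbb C$ has the usual symmetries. A Lipschitz initial displacement can be absorbed in $\psi$ and $f$.

We equip $H=L^2(\Omega)^d$ and $V=\{w\in H^1(\Omega)^d:w=0\text{ on }\Gamma_D\}$ with
\[
(v,w)=\int_\Omega\rho\,v\cdot w,\qquad (v,w)_V=\langle Av,w\rangle=\int_\Omega\mathbb C\,\varepsilon(v):\varepsilon(w),
\]
and with the norms $\|\cdot\|$ and $\|\cdot\|_V$. By Korn's inequality, $\|\cdot\|_V$ is equivalent to the $H^1$ norm. We identify $H$ with a subspace of $V'$. The normal trace $Bw=w\cdot n|_\Gamma$ is a compact operator from $V$ to $L^2(\Gamma)$.

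For any union of closed faces, the Lipschitz functions that vanish on it are dense among the $H^1$ functions that vanish on it \citep{Doktor2006}. In particular, the space $\Lip$ of Lipschitz fields in $V$ is dense in $V$. We fix $\bar n\in\Lip$ equal to $n$ near $\Gamma$.

\subsection{Obstacles and data}

An \emph{obstacle} is a lower semicontinuous function $\psi:\Gamma\to[0,+\infty]$. Equivalently, its epigraph $\epi\psi$ is closed in the compact metrizable space $\Gamma\times[0,+\infty]$. The value $+\infty$ marks the points that face no obstacle. The admissible displacements are given by
\[
\K_\psi^\circ=\{w\in\Lip:Bw<\psi\text{ on }\Gamma\},\qquad \K_\psi=\text{the closure of }\K_\psi^\circ\text{ in }V.
\]
The set $\K_\psi$ is convex. It contains every $w\in\Lip$ with $Bw\le\psi$, as one sees by subtracting a small multiple of $\bar n$.

We give the set $\mathcal O$ of obstacles the weakest topology for which $\epi\psi$, in the Hausdorff distance, and all the functions $\dist_V(w,\K_\psi)$, $w\in V$, depend continuously on $\psi$. Thus $\psi_j\to\psi$ means that the shapes converge and that, for every $F\in V'$, the static equilibrium energies $\min_{\K_{\psi_j}}(\frac12\|w\|_V^2-\langle F,w\rangle)$ converge to that of $\psi$. The second condition is the convergence of \citet{Mosco1969}. The space of data is
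\[
\mathcal X=\mathcal O\times H\times H^1(0,T;V'),\qquad \mathsf x=(\psi,v^0,f),
\]
where $f$ includes the surface loads. We need the following elementary facts.

\begin{lemma}\label{Lem:obstacles}
\begin{enumerate}
\item[(i)] Assume that $\epi\psi_j\to\epi\psi$. Then each $w\in\K^\circ_\psi$ belongs to $\K^\circ_{\psi_j}$ for large $j$. Moreover, $\psi_j\to\psi$ if and only if $\K_\psi$ contains the weak cluster points of all bounded sequences $w_j\in\K_{\psi_j}$.
\item[(ii)] The spaces $\mathcal O$ and $\mathcal X$ are completely metrizable.
\item[(iii)] If $b:\Gamma\to(0,\infty)$ is Lipschitz, then $\K_b=\{w\in V:Bw\le b\text{ a.e.}\}$. Such obstacles are dense in $\mathcal O$.
\end{enumerate}
\end{lemma}

\paragraph{Proof} (i) If $Bw(x_j)\ge\psi_j(x_j)$ along a subsequence, a cluster point of $(x_j,Bw(x_j))$ lies in $\epi\psi$, which contradicts $Bw<\psi$. This proves the first claim, and it gives
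\begin{equation}\label{eq:usc}
\limsup\dist_V(y,\K_{\psi_j})\le\dist_V(y,\K_\psi),\qquad y\in V.
\end{equation}
If the condition on cluster points holds, we apply it to the projections of $y$ and obtain the opposite inequality for the lower limit. Conversely, let $\psi_j\to\psi$ and let $w_j\in\K_{\psi_j}$ converge weakly to $w$ along a subsequence. Let $\bar w$ be the projection of $w$ on $\K_\psi$, and set $y=\bar w+s(w-\bar w)$ with $s>0$. Then
\[
s^2\|w-\bar w\|_V^2=\dist_V(y,\K_\psi)^2\le\limsup\|y-w_j\|_V^2\le(s^2-2s)\|w-\bar w\|_V^2+C.
\]
Letting $s\to\infty$ gives $w=\bar w$.

(ii) The epigraphs form a compact metric space $\mathcal O_0$ for the Hausdorff distance. Let $(y_m)$ be dense in $V$. By \eqref{eq:usc}, the functions $d_m(\psi)=\dist_V(y_m,\K_\psi)$ are upper semicontinuous on $\mathcal O_0$. The space $\mathcal O$ is homeomorphic to the graph of $(d_m)_m$ in $\mathcal O_0\times\RR^{\mathbb N}$. This graph is the intersection of the closed sets $\{s_m\le d_m(\psi)\}$ and of the open sets $\{s_m>d_m(\psi)-1/j\}$. It is a $G_\delta$ set, hence completely metrizable.

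(iii) Extend $b$ to a positive Lipschitz function on $\overline\Omega$. Let $Bw\le b$ a.e., and let $w_j\in\Lip$ tend to $w$. The function $(w\cdot n-b)^+$ is the $H^1$ limit of Lipschitz functions $\varphi_j$ that vanish on $\Gamma\cup\Gamma_D$. The fields $w_j-(w_j\cdot n-b)^+n+\varphi_jn-\bar n/j$ belong to $\K_b^\circ$ and tend to $w$. The other inclusion is clear. Given $\psi$, the functions $b_j(x)=\min\{j,\min_y(\psi(y)+j|x-y|)\}$ increase to $\psi$, and $\K_{b_j+1/j}\subset\K_\psi+\bar n/j$. Hence $b_j+1/j\to\psi$ by (i). \qedtext

\subsection{Weak solutions}

A \emph{motion} for $\mathsf x$ is a function $u$ such that $(u,\dot u)$ is weakly continuous from $[0,T]$ to $V\times H$, with $u(t)=\int_0^t\dot u\in\K_\psi$ for all $t$ and $\dot u(0)=v^0$. For $y\in L^2(0,T;V)\cap H^1(0,T;H)$, the virtual work of the reaction is the distribution on $(0,T)$
\begin{equation}\label{eq:Lambda}
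\Lambda[y]=\ddt(\dot u,y)-(\dot u,\dot y)+(u,y)_V-\langle f,y\rangle .
\end{equation}
It satisfies $\Lambda[\varphi y]=\varphi\Lambda[y]$ for smooth functions $\varphi$ of time. A \emph{weak solution} of \eqref{eq:strong} is a motion such that
\begin{equation}\label{eq:weak}
\Lambda[w-u]\ge0\qquad\text{for all }w\in\K_\psi .
\end{equation}
The inequality then holds for every time-dependent $w\in L^2(V)\cap H^1(H)$, on any open interval where $w$ takes values in $\K_\psi$. To see this, multiply the inequality for the constant field $w(s)$ by a mollifier in $t-s$, integrate in $s$ and pass to the limit. Thus \eqref{eq:weak} is the usual variational inequality.

\section{Energy balance analysis}
\label{Sec:energy}

The work of the load and the \emph{energy deficit} of a motion are
\begin{align}
W_u(t)&=\langle f(t),u(t)\rangle-\int_0^t\langle\dot f,u\rangle,\label{eq:work}\\
D_u(t)&=\tfrac12\|v^0\|^2+W_u(t)-\tfrac12\|\dot u(t)\|^2-\tfrac12\|u(t)\|_V^2 .\label{eq:deficit}
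\end{align}
A weak solution is \emph{admissible} if $D_u\ge0$, and it \emph{conserves energy} if $D_u\equiv0$.

Inequality \eqref{eq:weak} contains the term $\|\dot u\|^2$ with a sign that prevents passage to weak limits. We therefore call \emph{relaxed solution} a motion such that
\begin{equation}\label{eq:relaxed}
D_u\ge0,\qquad\Lambda[w-u]+2D_u\ge0\quad\text{for all }w\in\K_\psi .
\end{equation}
As above, $w$ may depend on time. An admissible weak solution is a relaxed solution, and a relaxed solution with $D_u\equiv0$ is a weak solution.

Formally, the contact forces do no work and $D_u\equiv0$. This can fail at a contact front that moves faster than the Rayleigh waves. The energy flux at such fronts is known in mechanics \citep{Slepyan2012}. We record the consequence for weak solutions.

\begin{proposition}\label{Prop:loss}
Let the body be homogeneous and isotropic, and let $\psi=0$ and $v^0=0$. There are a load $f\in C^1([0,T];V')$ and an admissible weak solution $u$ with $D_u(T)>0$.
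\end{proposition}

\paragraph{Proof} Let $c_S<c_P$ be the wave speeds. For $0<c<c_S$, set $\alpha_P=(1-c^2/c_P^2)^{1/2}$, $\alpha_S=(1-c^2/c_S^2)^{1/2}$ and
\[
p_0=\tfrac12\rho c_S^2\big((1+\alpha_S^2)^2-4\alpha_P\alpha_S\big),\qquad g_0=\alpha_P(1-\alpha_S^2).
\]
We take $c$ so close to $c_S$ that $p_0>0$. Let $X=x_1-c(t-T/2)$, $F_P=\mathrm i(X+\mathrm i\alpha_Px_d)^{1/2}$ and $F_S=\mathrm i(X+\mathrm i\alpha_Sx_d)^{1/2}$. The plane strain field
\[
U_1=\operatorname{Re}\big[(1+\alpha_S^2)F_P-2\alpha_P\alpha_SF_S\big],\qquad
U_d=-\alpha_P\operatorname{Im}\big[(1+\alpha_S^2)F_P-2F_S\big]
\]
is the sum of a pressure wave and a shear wave in $\{x_d>0\}$, and it has locally finite energy. On $\{x_d=0\}$, differentiation gives
\[
\sigma_T=0,\qquad p:=-\sigma_N=p_0|X|^{-1/2}\mathbf 1_{X<0},\qquad g:=-U\cdot n=g_0(X^+)^{1/2}.
\]
Place the origin in the interior of $\Gamma$. Let $\chi(t,x)\ge0$ be a smooth cutoff with small support and $\chi(T/2,0)>0$. Then $u=\chi U$ belongs to $C([0,T];V)\cap C^1([0,T];H)$ and solves $\ddot u+Au=f+r$, where
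\[
\langle r,w\rangle=-\int_\Gamma\chi p\,Bw,\qquad
\langle f,w\rangle=(2\dot\chi\dot U+\ddot\chi U,w)+(\chi U,w)_V-(U,\chi w)_V .
\]
We have $r\in C([0,T];V')$ because $B$ maps $V$ into $L^4(\Gamma)$. No term of $f$ contains derivatives of both $U$ and $w$. Since $\dot U=-c\,\partial_1U$, an integration by parts in $x_1$ shows that $f\in C^1([0,T];V')$. As $p,g\ge0$ and $pg=0$, the function $u$ is a weak solution.

Test the equation with $(u(t+\epsilon)-u(t-\epsilon))/(2\epsilon)$. In the sense of distributions, this gives
\[
\dot D_u=\lim_{\epsilon\downarrow0}\frac{\langle r(t),u(t-\epsilon)-u(t+\epsilon)\rangle}{2\epsilon}.
\]
The product $p(t)g(t+\epsilon)$ vanishes, while $\int_{-c\epsilon}^0|X|^{-1/2}(X+c\epsilon)^{1/2}\,\mathrm dX=\pi c\epsilon/2$. Hence
\[
\dot D_u=\frac\pi4\,c\,p_0\,g_0\int_{\Gamma\cap\{X=0\}}\chi^2,
\]
where the integral is a point value if $d=2$. This is nonnegative and not identically zero. \qedtext

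\section{Background on the time-integration methods}
\label{Sec:schemes}

\subsection{Space discretization and contact law}

Let $V_\delta\subset V$ be the space of continuous piecewise affine fields on a quasi-uniform simplicial mesh of maximal diameter $\delta$. Denote the nodes by $x_\alpha$ and the nodal functions by $\varphi_\alpha$. The lumped mass product is $(v,w)_M=\sum_\alpha(\int_\Omega\rho\varphi_\alpha)\,v(x_\alpha)\cdot w(x_\alpha)$. On $V_\delta$ we have the standard estimates
\begin{equation}\label{eq:fem}
\begin{gathered}
\|v\|\le\|v\|_M\le C\|v\|,\qquad\|v\|_V\le C\delta^{-1}\|v\|,\qquad\|v\|_{L^\infty}\le C\delta^{-d/2}\|v\|,\\
|(v,w)_M-(v,w)|\le C\delta\|v\|\,\|w\|_V .
\end{gathered}
\end{equation}
The nodal interpolant $w_\delta$ of $w\in\Lip$ tends to $w$ in $V$. At a node of $\Gamma$, the gap of $q\in V_\delta$ is
\[
g^\alpha(q)=\min\{\psi(x):x\in\Gamma,\ |x-x_\alpha|\le\delta\}-q(x_\alpha)\cdot n ,
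\]
and $\mathcal I$ is the set of nodes where it is finite. If all these gaps are nonnegative, then $Bq\le\psi$ and $q\in\K_\psi$. If $w\in\K_\psi^\circ$, the gaps $g^\alpha(w_\delta)$ are bounded below by a positive constant for small $\delta$.

The time step $h$ divides $T$, and $t_k=kh$. The unknowns are $q_k,v_k\in V_\delta$, where $q_0=0$ and $v_0$ is the projection of $v^0$ in $H$. The local velocity is $U_k^\alpha=-v_k(x_\alpha)\cdot n$. The smooth acceleration $\tilde a_k$ and the velocity jump $J_{k+1}$ due to the impulses $P^\alpha_{k+1}$ are defined in $V_\delta$ by
\begin{equation}\label{eq:acc}
(\tilde a_k,w)_M=\langle f(t_k),w\rangle-(q_k,w)_V,\qquad(J_{k+1},w)_M=-\sum_{\alpha\in\mathcal I}P_{k+1}^\alpha\,w(x_\alpha)\cdot n .
\end{equation}
As in \citet{Acary2014}, Newton's law with coefficient $e\in[0,1]$ is imposed on the active set $\mathcal I_1=\{\alpha\in\mathcal I:g^\alpha(q_k)+hU_k^\alpha\le0,\ U^\alpha_k\le0\}$:
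\begin{equation}\label{eq:Newton}
0\le U^\alpha_{k+1}+eU^\alpha_k\perp P^\alpha_{k+1}\ge0\quad(\alpha\in\mathcal I_1),\qquad P^\alpha_{k+1}=0\quad(\alpha\notin\mathcal I_1).
\end{equation}
From the same paper we take the observation that
\begin{equation}\label{eq:contactwork}
P^\alpha_{k+1}U^\alpha_{k+\theta}=(1-\theta(1+e))P^\alpha_{k+1}U^\alpha_k\le0\qquad\text{if }\theta\le1/(1+e).
\end{equation}

\subsection{Moreau--Jean and nonsmooth generalized-$\alpha$ schemes}

The Moreau--Jean scheme completes \eqref{eq:acc} and \eqref{eq:Newton} with
\begin{equation}\label{eq:MJ}
v_{k+1}=v_k+h\tilde a_{k+\theta}+J_{k+1},\qquad q_{k+1}=q_k+hv_{k+\theta}.
\end{equation}
The nonsmooth generalized-$\alpha$ scheme of \citet{Chen2013} uses instead
\begin{equation}\label{eq:GA}
\begin{cases}
(1-\alpha_m)a_{k+1}+\alpha_ma_k=(1-\alpha_f)\tilde a_{k+1}+\alpha_f\tilde a_k,\qquad a_0=\tilde a_0,\\
v_{k+1}=v_k+ha_{k+\gamma}+J_{k+1},\\
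q_{k+1}=q_k+hv_{k+1/2}+h^2(\beta-\gamma/2)(a_{k+1}-a_k).
\end{cases}
\end{equation}
It contains the nonsmooth HHT scheme ($\alpha_m=0$) and the nonsmooth Newmark scheme ($\alpha_m=\alpha_f=0$).

In both schemes, $v_{k+1}$ is an affine function of $J_{k+1}$ whose linear part differs from the identity by $O(h^2/\delta^2)$. For small $h/\delta$, the complementarity problem \eqref{eq:Newton} therefore has a positive definite matrix, and each step has exactly one solution.

\section{Well-posedness and energy conservation for generic data}
\label{Sec:generic}

\subsection{Stable and consistent sequences}

Consider bounded measurable functions $(u_j,v_j,\Kin_j):[0,T]\to V\times H\times\RR$ with $\Kin_j\ge\frac12\|v_j\|^2$. They stand for an approximate displacement, velocity and kinetic energy. Below, $o(1)$ tends to zero as $j\to\infty$, uniformly in time. The sequence is \emph{stable} for $\mathsf x$ if
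\begin{equation}\tag{S}
\Kin_j(t)+\tfrac12\|u_j(t)\|_V^2\le\tfrac12\|v^0\|^2+W_{u_j}(t)+o(1).
\end{equation}
It is \emph{consistent} with $\mathsf x$ if the following conditions hold.
\begin{enumerate}
\item[(C1)] We have $v_j(0)\to v^0$ and $u_j(t)=\int_0^tv_j+o(1)$ in $H$.
\item[(C2)] For each $t$, the weak cluster points of $u_j(t)$ in $V$ belong to $\K_\psi$.
\item[(C3)] For each $w\in\K^\circ_\psi$ and all $s\le t$,
\[
\big[(v_j,w-u_j)\big]_s^t+\int_s^t\Big(2\Kin_j+(u_j,w-u_j)_V-\langle f,w-u_j\rangle\Big)\ge-o(1).
\]
\end{enumerate}

\begin{lemma}\label{Lem:compact}
\begin{enumerate}
\item[(i)] For every stable and consistent sequence, there are a subsequence and a relaxed solution $u$ such that, whenever $t_j\to t$,
\begin{equation}\label{eq:weakconv}
u_j(t_j)\rightharpoonup u(t)\text{ in }V,\qquad v_j(t_j)\rightharpoonup\dot u(t)\text{ in }H,\qquad W_{u_j}(t_j)\to W_u(t).
\end{equation}
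\item[(ii)] If $\mathsf x_j\to\mathsf x$ and $u_j$ is a relaxed solution for $\mathsf x_j$, then $(u_j,\dot u_j,\frac12\|\dot u_j\|^2+D_{u_j})$ is stable and consistent for $\mathsf x$.
\end{enumerate}
\end{lemma}

\paragraph{Proof} (i) Since $|W_{u_j}|\le C\sup_t\|u_j\|_V$, condition (S) bounds $u_j$, $v_j$ and $\Kin_j$ uniformly. Let $y\in C_c^\infty(\Omega)^d$. Take $w=\pm my-\bar n$ in (C3), divide by $m$, and let first $j$ and then $m$ tend to infinity. We obtain
\[
\big[(v_j,y)\big]_s^t+\int_s^t\big((u_j,y)_V-\langle f,y\rangle\big)=o(1).
\]
So $(v_j,y)$ is uniformly close to an equi-Lipschitz sequence. By (C1), the same is true of $u_j$ with values in $H$. The embedding $V\subset H$ is compact and the fields $y$ are dense in $H$. The Arzel\`a--Ascoli theorem therefore gives the first two limits in \eqref{eq:weakconv}, with $u_j\to u$ uniformly in $H$. The third limit follows from \eqref{eq:work}.

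By (C1) and (C2), $u$ is a motion, and (S) gives $D_u\ge0$. By (S) and Fatou's lemma,
\[
\limsup\int_s^t\big(2\Kin_j-\|u_j\|_V^2\big)\le\int_s^t\big(\|v^0\|^2+2W_u-2\|u\|_V^2\big)=\int_s^t\big(\|\dot u\|^2+2D_u-\|u\|_V^2\big).
\]
All other terms in (C3) converge. This gives \eqref{eq:relaxed} for $w\in\K_\psi^\circ$, and then for $w\in\K_\psi$ by density.

(ii) The inequalities $D_{u_j}\ge0$ bound $u_j$ in $V$, so replacing $(v_j^0,f_j)$ by $(v^0,f)$ produces errors $o(1)$. Then (S) is \eqref{eq:deficit}, and (C1) is clear. Conditions (C2) and (C3) follow from Lemma~\ref{Lem:obstacles}(i) and from \eqref{eq:relaxed}, integrated in time. \qedtext

\subsection{Regular solutions and their uniqueness}

A motion $u^*\in C^\infty([0,T];V)$ is called a \emph{regular solution} if
\[
\ddot u^*+Au^*=f+r,\qquad r(t)=-\sum_ip_i(t)\mu_i,
\]
with finitely many $\mu_i\in V'$ and smooth functions $p_i\ge0$, and if the following conditions hold.
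\begin{enumerate}
\item[(R1)] We have $p_i(t)\langle\mu_i,u^*(t)-w\rangle\ge0$ for all $i$, $t$ and $w\in\K_\psi$.
\item[(R2)] For each $t_0\in[0,T)$ there is $\epsilon>0$ such that $u^*+\epsilon\dot u^*\in\K_\psi$ on $[t_0,t_0+\epsilon]$. On this interval every $p_i$ is either positive or identically zero, with at most one exception. The exceptional $p_i$ is nondecreasing there and vanishes only at $t_0$.
\end{enumerate}
By (R1), a regular solution is a weak solution. Also, $s\mapsto\langle r(t),u^*(s)\rangle$ is minimal at $s=t$. Hence $\langle r,\dot u^*\rangle=0$, and $u^*$ conserves energy.

\begin{proposition}\label{Prop:weakstrong}
If $\mathsf x$ has a regular solution $u^*$, then $u^*$ is its only relaxed solution.
\end{proposition}

\paragraph{Proof} Let $u$ be a relaxed solution and $y=u-u^*$. We use the relative energy
\[
\mathcal R=\tfrac12\|\dot y\|^2+\tfrac12\|y\|_V^2+D_u+\langle r,y\rangle .
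\]
Its four terms are nonnegative, the last one by (R1). From \eqref{eq:deficit} and the equation for $u^*$,
\[
\mathcal R=\tfrac12\|v^0\|^2+\tfrac12\|\dot u^*\|^2+\tfrac12\|u^*\|_V^2-\langle r,u^*\rangle+(\ddot u^*,u)-(\dot u,\dot u^*)-\int_0^t\langle\dot f,u\rangle .
\]
Thus $\mathcal R$ is continuous, and $\mathcal R(0)=0$. Differentiating this expression and using \eqref{eq:Lambda}, we get
\begin{equation}\label{eq:Rdot}
\dot{\mathcal R}=\langle\dot r,y\rangle-\Lambda[\dot u^*].
\end{equation}
The equation for $u^*$ also gives
\begin{equation}\label{eq:virial}
\Lambda[y]=\ddt(\dot y,y)-\|\dot y\|^2+\|y\|_V^2+\langle r,y\rangle\ge\ddt(\dot y,y)-\|\dot y\|^2 .
\end{equation}

By continuity, it is enough to show that $\mathcal R(t_0)=0$ implies $\mathcal R=0$ on the interval $[t_0,t_0+\epsilon]$ of (R2). In the interior of this interval, \eqref{eq:relaxed} with $w=u^*+\epsilon\dot u^*$ reads
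\begin{equation}\label{eq:test}
-\epsilon\Lambda[\dot u^*]\le2D_u-\Lambda[y].
\end{equation}
Introduce the continuous function
\[
Z=\mathcal R+\epsilon^{-1}(\dot y,y)+\epsilon^{-2}\|y\|^2
=\tfrac14\|\dot y\|^2+\|\tfrac12\dot y+\epsilon^{-1}y\|^2+\tfrac12\|y\|_V^2+D_u+\langle r,y\rangle ,
\]
which vanishes at $t_0$. Combining \eqref{eq:Rdot}, \eqref{eq:virial} and \eqref{eq:test}, we find
\[
\dot Z\le\langle\dot r,y\rangle+\epsilon^{-1}(2D_u+\|\dot y\|^2)+2\epsilon^{-2}(y,\dot y)\le\langle\dot r,y\rangle+CZ .
\]
Let $m_i=-\langle\mu_i,y\rangle$. Then $\langle\dot r,y\rangle=\sum\dot p_im_i$, and (R1) gives $0\le p_im_i\le Z$. For every nonexceptional index we have $|\dot p_i|\le Cp_i$, so $\dot p_im_i\le CZ$. If there is no exceptional index, Gronwall's lemma gives $Z=0$.

Otherwise, denote the exceptional pair by $(p,m)$. We have both $|m|\le C\sqrt Z$ and $m\le Z/p$. Hence $Y=\exp(-Ct)Z$ satisfies, for suitable constants,
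\[
\dot Y\le C'\dot p\sqrt Y\qquad\text{and}\qquad\dot Y\le(\dot p/p)\,Y .
\]
Since $\dot p\ge0$ and $Y(t_0)=p(t_0)=0$, the first inequality gives $\max_{[t_0,t]}Y\le C'^2p(t)^2$. So $Y/p\to0$ as $t\downarrow t_0$. By the second inequality, $Y/p$ is nonincreasing. Therefore $Z=0$ and $\mathcal R=0$ on the interval. \qedtext

\subsection{Density of the data with a regular solution}

We first describe the beds of nails. Fix a nominal stiffness $S>0$, and let $\ell\le1/(2S)$ be a small length. In a grid of side $2\ell$ on $\{x_d=0\}$, keep the cells $Q_i$ whose centers $x_i$ lie in $\Gamma$ at distance more than $2\ell$ from $\partial\Omega\setminus\Gamma$. Let $\Omega_i=Q_i\times(0,\ell)\subset\Omega$, and let $\Ball_i(R)\subset\Omega_i$ be the half-ball of center $x_i$ and radius $R\le\ell$. The \emph{nail} $N_i$ is the set $\{x\in\Gamma:|x-x_i|\le R_0\}$, where
\[
R_0=S\ell^2\quad(d=3),\qquad R_0=\ell\exp\big(-1/(S\ell)\big)\quad(d=2).
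\]
The classical estimates for the capacity of a disc or of a segment give
\begin{equation}\label{eq:cap}
C^{-1}S\ell^{d-1}\le\inf\Big\{\int_\Omega|\nabla\varphi|^2:\ \varphi\text{ Lipschitz},\ \varphi=1\text{ on }N_i,\ \varphi=0\text{ outside }\overline{\Ball_i(\ell)}\Big\}\le CS\ell^{d-1},
\end{equation}
with an absolute constant. We fix such functions $\zeta_i$ with $0\le\zeta_i\le1$ and $\int|\nabla\zeta_i|^2\le CS\ell^{d-1}$. Functions that vanish outside $\overline{\Ball_i(\ell)}$ satisfy Friedrichs' inequality
\begin{equation}\label{eq:Friedrichs}
\|\varphi\|_{L^2}\le C\ell\|\nabla\varphi\|_{L^2}.
\end{equation}
Given a Lipschitz function $b>0$, a \emph{bed of nails over $b$} is an obstacle equal to a constant $b_i\in[b(x_i),b(x_i)+\ell]$ on each $N_i$ and to $+\infty$ elsewhere.

\begin{lemma}\label{Lem:nails}
\begin{enumerate}
\item[(i)] Given a neighborhood of $b$ in $\mathcal O$, there is $S$ such that, for all small $\ell$, the beds of nails over $b$ lie in this neighborhood.
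\item[(ii)] For fixed $S$ and small $\ell$, there are $z_i\in V$, $\mu_i\in V'$ and $0\le\kappa_i\le CS\ell^{d-1}$ with the following properties.
\begin{enumerate}
\item[(a)] The field $z_i$ is a limit in $V$ of Lipschitz fields $z$ supported in $\overline{\Ball_i(\ell)}$ with $Bz\ge1$ on $N_i$.
\item[(b)] If $w\in\Lip$ and $Bw\ge0$ on $N_i$, then $\langle\mu_i,w\rangle\ge0$.
\item[(c)] We have $\|z_i\|_V^2=\langle\mu_i,z_i\rangle=\langle\mu_i,\bar n\rangle=\kappa_i$.
\item[(d)] As $\ell\to0$, uniformly in $i$ and $w\in V$,
\[
\Big|\langle\mu_i-Az_i,w\rangle-\frac{\kappa_i}{|Q_i|}\int_{Q_i}Bw\Big|\le o(1)\,\ell^{(d-1)/2}\,\|\nabla w\|_{L^2(\Omega_i)} .
\]
\end{enumerate}
\end{enumerate}
\end{lemma}

The field $-z_i$ is the dent made by the nail $N_i$ at unit depth, and $-\mu_i$ is the corresponding force. The proof is in Appendix~\ref{App:nails}. The next lemma, proved in Appendix~\ref{App:compliance}, provides smooth approximate solutions of a normal compliance problem.

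\begin{lemma}\label{Lem:compliance}
Let $\kappa\in L^\infty(\Gamma)$, let $b>0$ be Lipschitz, and let $v^0\in H$, $f\in H^1(0,T;V')$ and $\epsilon_0>0$. There is a polynomial $u$ in $t$, with coefficients in $\Lip$, such that $u(0)=0$ and
\[
\|\dot u(0)-v^0\|+\big\|\ddot u+Au+B^*\big(\kappa(Bu-b)^+\big)-f\big\|_{H^1(0,T;V')}\le\epsilon_0 .
\]
\end{lemma}

We now turn these approximate solutions into exact solutions of the Signorini problem.

\begin{proposition}\label{Prop:dense}
The data that have a regular solution are dense in $\mathcal X$.
\end{proposition}

\paragraph{Proof} By Lemma~\ref{Lem:obstacles}(iii), it is enough to approximate $(b,v^0,f)$ with $b>0$ Lipschitz. Fix a neighborhood of $b$ and a number $\epsilon_0>0$.

\emph{Step 1: choice of the parameters.} Take $S$ from Lemma~\ref{Lem:nails}(i). The functions $\kappa^\ell=\sum_i\kappa_i|Q_i|^{-1}\mathbf 1_{Q_i}$ are bounded. We restrict $\ell$ to a sequence tending to zero along which they converge weakly$^*$ in $L^\infty(\Gamma)$ to some $\kappa$. For this $\kappa$, take $u$ from Lemma~\ref{Lem:compliance} and set $s=Bu-b$.

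Let $\Theta_1$ be a smooth nondecreasing function that vanishes exactly on $[-1,1]$ and is the identity outside $[-2,2]$. Set $\Theta(\xi)=\eta\,\Theta_1(\xi/\eta)$. The functions $\Theta^+$ and $\Theta^-$ are smooth. The derivative $\Theta'$ is bounded independently of $\eta$, and $\dot s=0$ a.e.\ on $\{s=0\}$. By dominated convergence, we can fix $0<\eta\le\frac12\min b$ such that
\begin{equation}\label{eq:eta}
S^{1/2}\|\Theta(s)-s\|_{H^1(0,T;L^2(\Gamma))}+\|\kappa\|_{L^\infty}\|\Theta^+(s)-s^+\|_{H^1(0,T;L^2(\Gamma))}\le\epsilon_0 .
\end{equation}
From now on only $\ell$ varies.

For a height $b_i\in[b(x_i),b(x_i)+\ell]$, let $s_i(t)=Bu(t,x_i)-b_i$. This is a polynomial with $s_i(0)\le-2\eta$, so the set $\{t\in[0,T]:s_i(t)=\eta\}$ is finite. We choose the heights one after another so that these sets are pairwise disjoint. At each stage only finitely many values are excluded. Let $\psi^*$ be the resulting bed of nails.

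\emph{Step 2: the solution.} Set $p_i=\Theta^+(s_i)$ and $g_i=\Theta^-(s_i)$, and define
\begin{equation}\label{eq:ustar}
\begin{gathered}
u^*=u+y-\sum_ip_iz_i,\qquad y=\sum_i\zeta_i\,(b_i+p_i-g_i-u\cdot n)\,n,\\
f^*=\ddot u^*+Au^*+\sum_ip_i\mu_i .
\end{gathered}
\end{equation}
We check that $u^*$ is a regular solution for $(\psi^*,\dot u^*(0),f^*)$. It is smooth in time, and $u^*(0)=0$ because $p_i(0)=0$ and $g_i(0)=b_i$.

The field $u+y$ is Lipschitz, with normal trace $b_i+p_i-g_i$ on $N_i$. If we replace each $z_i$ by an approximation from Lemma~\ref{Lem:nails}(a), the normal trace of $u^*$ on $N_i$ is at most $b_i-g_i$. Hence $u^*(t)\in\K_{\psi^*}$.

By Lemma~\ref{Lem:nails}(b), the value of $\mu_i$ on a Lipschitz field depends only on its normal trace on $N_i$. In particular $\langle\mu_i,z_j\rangle=0$ for $j\ne i$. With (b) and (c), we obtain
\[
\langle\mu_i,u^*\rangle=\kappa_i(b_i-g_i),\qquad\langle\mu_i,w\rangle\le\kappa_ib_i\quad\text{for }w\in\K_{\psi^*}.
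\]
Since $p_ig_i=0$, condition (R1) follows.

Let $t_0<T$. On a right neighborhood of $t_0$ the polynomials $s_i$ are monotone, and so are the nonnegative functions $p_i$ and $g_i$. Each of these is thus either positive at $t_0$ or nondecreasing. For small $\epsilon$, we deduce that
\[
p_i+\epsilon\dot p_i\ge0,\qquad g_i+\epsilon\dot g_i\ge0\qquad\text{on }[t_0,t_0+\epsilon].
\]
The field $u^*+\epsilon\dot u^*$ is given by \eqref{eq:ustar} with $(u,p_i,g_i)$ replaced by $(u+\epsilon\dot u,p_i+\epsilon\dot p_i,g_i+\epsilon\dot g_i)$. It therefore belongs to $\K_{\psi^*}$, by the argument used for $u^*$.

If $s_i(t_0)\ne\eta$, then $p_i$ is positive or identically zero near $t_0$. At most one index has $s_i(t_0)=\eta$. For this index, $s_i-\eta$ has a strict sign just after $t_0$. So (R2) holds.

\emph{Step 3: distance to the given data.} The number of nails is $O(\ell^{1-d})$, and the half-balls are disjoint. By \eqref{eq:Friedrichs}, $u^*-u$ and each of its time derivatives are $O(\ell)$ in $H$, uniformly in time. In particular, $\dot u^*(0)\to\dot u(0)$. We split
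\begin{equation}\label{eq:split}
\begin{aligned}
f^*-f={}&\big[\ddot u+Au+B^*(\kappa s^+)-f\big]+(\ddot u^*-\ddot u)+Ay\\
&+\Big[\sum_ip_i(\mu_i-Az_i)-B^*(\kappa s^+)\Big].
\end{aligned}
\end{equation}
In $H^1(0,T;V')$, the first term has norm at most $\epsilon_0$ and the second tends to zero.

Let $s^\ell=\sum_is_i\mathbf 1_{Q_i}$. For each $t$, the pair $(s^\ell,\dot s^\ell)$ converges to $(s,\dot s)$ a.e.\ on $\Gamma$, with uniform bounds. For the third term, write
\[
y=\sum_i\zeta_i\big(\Theta(s_i)-s_i\big)n+\sum_i\zeta_i\big((u(t,x_i)-u)\cdot n\big)n .
\]
The coefficients of $u$ are Lipschitz. Hence the gradients of the second sum and of its time derivative are bounded by $C\sum_i(\ell|\nabla\zeta_i|+\zeta_i)$, and this sum is $O(\ell)$ in $H^1(0,T;V)$. The norm of the first sum is at most $CS^{1/2}\|\Theta(s^\ell)-s^\ell\|_{H^1(0,T;L^2(\Gamma))}$. By \eqref{eq:eta}, $\limsup\|Ay\|_{H^1(0,T;V')}\le C\epsilon_0$.

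For the last term, Lemma~\ref{Lem:nails}(d) and the Cauchy--Schwarz inequality give
\[
\sum_ip_i(\mu_i-Az_i)=B^*\big(\kappa^\ell\,\Theta^+(s^\ell)\big)+o(1)\qquad\text{in }C^1([0,T];V').
\]
For each $t$, the function $\kappa^\ell\Theta^+(s^\ell)$ and its time derivative converge weakly in $L^2(\Gamma)$ to $\kappa\Theta^+(s)$ and its time derivative. The operator $B^*$ is compact. By dominated convergence, the right-hand side tends to $B^*(\kappa\Theta^+(s))$ in $H^1(0,T;V')$.

With \eqref{eq:eta} and \eqref{eq:split}, we conclude that $\limsup\|f^*-f\|_{H^1(0,T;V')}\le C\epsilon_0$, where $C$ depends only on the body. \qedtext

\subsection{The generic result}

\begin{theorem}\label{Th:main}
There is a dense $G_\delta$ set $\mathcal G\subset\mathcal X$ such that the following statements hold for every $\mathsf x=(\psi,v^0,f)\in\mathcal G$.
\begin{enumerate}
\item[(i)] Problem \eqref{eq:strong} has exactly one admissible weak solution $u$. It is also the only relaxed solution.
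\item[(ii)] We have $u\in C([0,T];V)\cap C^1([0,T];H)$ and, for every $t\in[0,T]$,
\[
\tfrac12\|\dot u(t)\|^2+\tfrac12\|u(t)\|_V^2=\tfrac12\|v^0\|^2+W_u(t).
\]
\item[(iii)] Every stable and consistent sequence satisfies
\begin{equation}\label{eq:strongconv}
\sup_{0\le t\le T}\big(\|u_j(t)-u(t)\|_V+\|v_j(t)-\dot u(t)\|\big)\to0 .
\end{equation}
In particular, this holds with $v_j=\dot u_j$ if the $u_j$ are admissible or relaxed solutions for arbitrary data $\mathsf x_j\to\mathsf x$.
\end{enumerate}
\end{theorem}

\paragraph{Proof} By Proposition~\ref{Prop:dense} and Lemma~\ref{Lem:compact}, every datum has a relaxed solution. Define
\[
\Phi(\mathsf x)=\sup\big\{\|u(t)-u'(t)\|+D_u(t):\ t\in[0,T],\ u\text{ and }u'\text{ relaxed solutions for }\mathsf x\big\}.
\]
This function is upper semicontinuous. Indeed, let $\mathsf x_j\to\mathsf x$, and choose $(t_j,u_j,u_j')$ that attain the supremum up to $1/j$. Lemma~\ref{Lem:compact} gives limits $(t,u,u')$ along a subsequence of any given subsequence. The norms in $H$ converge by compactness. By \eqref{eq:deficit} and \eqref{eq:weakconv}, $\limsup D_{u_j}(t_j)\le D_u(t)$.

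The set $\mathcal G=\{\Phi=0\}=\bigcap_m\{\Phi<1/m\}$ is therefore a $G_\delta$ set. It is dense by Propositions~\ref{Prop:weakstrong} and~\ref{Prop:dense}.

For $\mathsf x\in\mathcal G$, the relaxed solution is unique and has $D_u\equiv0$. This proves (i) and the energy equality. The pair $(u,\dot u)$ is weakly continuous and has a continuous norm in $V\times H$, so it is strongly continuous.

Finally, consider a stable and consistent sequence and times $t_j\to t$. By uniqueness, \eqref{eq:weakconv} holds along the whole sequence. By (S) and (ii),
\[
\limsup\big(\|v_j(t_j)\|^2+\|u_j(t_j)\|_V^2\big)\le\|\dot u(t)\|^2+\|u(t)\|_V^2 .
\]
So $(u_j(t_j),v_j(t_j))\to(u(t),\dot u(t))$ strongly. The same holds for every subsequence and every convergent sequence of times, which proves \eqref{eq:strongconv}. \qedtext

Three comments describe the scope of Theorem~\ref{Th:main}.
\begin{enumerate}
\item The theorem covers motions with contact. By Lemma~\ref{Lem:obstacles}(i), the data whose unconstrained motion leaves $\K_\psi$ form an open set. The set $\mathcal G$ is residual in it, and there the reaction does not vanish.
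\item A typical obstacle is very rough. The sets $\{\psi:|\{\psi\le m\}|<1/m\}$ are open, and they are dense by Lemma~\ref{Lem:nails}(i). So a typical obstacle can be touched only on a set of zero area, as in the limit of the asperity hierarchy of \citet{Archard1957}. Such obstacles nevertheless approximate every smooth one, both in shape and in static response.
\item The datum of Proposition~\ref{Prop:loss} lies outside $\mathcal G$. For a homogeneous isotropic body, the theorem is therefore false with $\mathcal X$ in place of $\mathcal G$.
\end{enumerate}

\section{Convergence properties of the time-integration methods}
\label{Sec:conv}

To a discrete solution we associate the functions $u_\delta$ and $v_\delta$ equal to $q_k$ and $v_k$ on $[t_k,t_{k+1})\cap[0,T]$. Summation by parts in \eqref{eq:work} gives
\begin{equation}\label{eq:discretework}
W_{u_\delta}(t)=\sum_{k<m}\langle f(t_{k+1}),q_{k+1}-q_k\rangle,\qquad t_m\le t<t_{m+1}.
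\end{equation}

\subsection{The Moreau--Jean and nonsmooth generalized-$\alpha$ case}

\begin{theorem}\label{Th:schemes}
Let $\mathsf x\in\mathcal G$, let $u$ be the solution given by Theorem~\ref{Th:main}, and let $e\in[0,1]$. Consider the scheme \eqref{eq:MJ} with $1/2\le\theta\le1/(1+e)$, or the scheme \eqref{eq:GA} with fixed parameters and $\alpha_m<1/2$. If $\delta\to0$ and $h/\delta^2\to0$, then
\begin{equation}\label{eq:schemeconv}
\max_k\big(\|q_k-u(t_k)\|_V+\|v_k-\dot u(t_k)\|\big)\to0 .
\end{equation}
\end{theorem}

\paragraph{Proof} We verify (S) and (C1)--(C3), with the kinetic energy $\Kin_k=\frac12\|v_k\|_M^2$. Set $\epsilon=h^{1/2}/\delta$, which tends to zero, and $L=1+\max_k(\|v_k\|_M+\|q_k\|_V)$.

\emph{A common form.} Both schemes can be written as
\begin{equation}\label{eq:common}
v_{k+1}=v_k+h\bar a_k+J_{k+1},\qquad q_{k+1}=q_k+hv_{k+\theta}+hc_k,
\end{equation}
with $1/2\le\theta\le1/(1+e)$. For \eqref{eq:MJ}, $\bar a_k=\tilde a_{k+\theta}$ and $c_k=0$. For \eqref{eq:GA}, $\theta=1/2$, $\bar a_k=a_{k+\gamma}$ and $c_k=h(\beta-\gamma/2)(a_{k+1}-a_k)$. In the latter case,
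\[
(1-\alpha_m)(a_{k+1}-\tilde a_{k+1})+\alpha_m(a_k-\tilde a_k)=(\alpha_m-\alpha_f)(\tilde a_{k+1}-\tilde a_k).
\]
Since $|\alpha_m|<1-\alpha_m$, this gives
\begin{equation}\label{eq:filter}
\max_k\|a_k-\tilde a_k\|_M\le C\max_k\|\tilde a_{k+1}-\tilde a_k\|_M .
\end{equation}
From \eqref{eq:fem}, \eqref{eq:acc} and \eqref{eq:filter}, we get successively, for both schemes,
\begin{equation}\label{eq:bounds}
\|\tilde a_k\|_M+\|\bar a_k\|_M\le C\delta^{-1}L,\qquad\|c_k\|_M\le Ch\delta^{-1}L,\qquad\|q_{k+1}-q_k\|_V\le Ch\delta^{-1}L .
\end{equation}
Moreover, $\|f(t_{k+1})-f(t_k)\|_{V'}\le Ch^{1/2}$. Hence $\|\tilde a_{k+1}-\tilde a_k\|_M\le C\epsilon L$, and
\begin{equation}\label{eq:abar}
\|\bar a_k-\tilde a_k\|_M\le C\epsilon L .
\end{equation}

\emph{Stability.} Multiply the first equation of \eqref{eq:common} by $v_{k+\theta}$. Using $\theta\ge1/2$, \eqref{eq:contactwork}, \eqref{eq:bounds} and \eqref{eq:abar}, we obtain
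\begin{align*}
\Kin_{k+1}-\Kin_k&\le h(\bar a_k,v_{k+\theta})_M\le(\tilde a_k,q_{k+1}-q_k)_M+Ch\epsilon L^2\\
&\le\langle f(t_{k+1}),q_{k+1}-q_k\rangle-\tfrac12\|q_{k+1}\|_V^2+\tfrac12\|q_k\|_V^2+Ch\epsilon L^2 .
\end{align*}
By \eqref{eq:discretework}, summation gives
\[
\Kin_m+\tfrac12\|q_m\|_V^2\le\Kin_0+W_{u_\delta}(t_m)+C\epsilon L^2 .
\]
Thus $L^2\le C(1+L+\epsilon L^2)$, and $L$ stays bounded.

For every $w\in\Lip$ we have $\delta\|v_0\|_V\le C\|v_0-w_\delta\|+\delta\|w_\delta\|_V$. Since $v_0\to v^0$ in $H$ and $\Lip$ is dense in $H$, it follows that $\delta\|v_0\|_V\to0$. By \eqref{eq:fem}, $\Kin_0\to\frac12\|v^0\|^2$. This proves (S). Summing the second equation of \eqref{eq:common} gives (C1).

\emph{Penetration.} Suppose that $g^\alpha(q_m)<0$, and let $k_0<m$ be the last earlier index with $g^\alpha(q_{k_0})\ge0$. Take $k_0<k<m$. If $U_k^\alpha\le0$, the node is active and $U^\alpha_{k+1}\ge0$. If $U_k^\alpha>0$, then $P^\alpha_{k+1}=0$, and $J_{k+1}(x_\alpha)=0$ because the mass is lumped. In both cases $U^\alpha_{k+1}\ge-h|\bar a_k(x_\alpha)|$. Summing the increments of the gap from $k_0$ to $m$, we find
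\[
-g^\alpha(q_m)\le\pi_0+\pi^\alpha,\qquad\pi_0=2h\max_k\|v_k\|_{L^\infty},\qquad\pi^\alpha=\sum_k\big(h^2|\bar a_k(x_\alpha)|+h|c_k(x_\alpha)|\big).
\]
This bound is trivial when the gap is nonnegative.

By \eqref{eq:fem}, $\pi_0\le Ch\delta^{-d/2}\to0$. Let $y\in V_\delta$ have the values $\pi^\alpha n$ at the nodes of $\mathcal I$ and zero at the other nodes. By \eqref{eq:bounds}, $\|y\|_M\le Ch/\delta$, so $\|y\|_V\le C\epsilon^2$. The normal trace of $q_m-y-\pi_0\bar n$ is at most $\psi$. Hence $\dist_V(q_m,\K_\psi)\to0$ uniformly in $m$, which proves (C2).

\emph{Variational inequality.} Let $w\in\K_\psi^\circ$. At an active node, and for small $\delta$,
\[
g^\alpha(q_k)\le-hU_k^\alpha\le\pi_0\le g^\alpha(w_\delta).
\]
Therefore $(J_{k+1},w_\delta-q_k)_M=\sum_\alpha P^\alpha_{k+1}(g^\alpha(w_\delta)-g^\alpha(q_k))\ge0$. With \eqref{eq:common}, \eqref{eq:bounds} and \eqref{eq:abar}, this gives
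\begin{multline*}
(v_{k+1},w_\delta-q_{k+1})_M-(v_k,w_\delta-q_k)_M\\
\ge h\langle f(t_k),w_\delta-q_k\rangle-h(q_k,w_\delta-q_k)_V-h(v_{k+1},v_{k+\theta})_M-Ch\epsilon .
\end{multline*}
We use $(v_{k+1},v_{k+\theta})_M\le(1+\theta)\Kin_{k+1}+(1-\theta)\Kin_k$ and sum over $k$. By \eqref{eq:fem} and the continuity of $f$, we may replace $(\cdot,\cdot)_M$ by $(\cdot,\cdot)$ in the end terms, $w_\delta$ by $w$, and the sums by integrals, with errors $o(1)$. This proves (C3), and Theorem~\ref{Th:main}(iii) applies. \qedtext

\subsection{The position-level implicit Euler case}

The lumped mass and the condition $h/\delta^2\to0$ were used to control the penetration allowed by \eqref{eq:Newton}, and to treat all the parameters at once. Theorem~\ref{Th:main} itself requires neither. As an example, let $\K_\delta=\{q\in V_\delta:g^\alpha(q)\ge0,\ \alpha\in\mathcal I\}$, and define $q_{k+1}=q_k+hv_{k+1}\in\K_\delta$ by the coercive variational inequality
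\begin{equation}\label{eq:Euler}
(v_{k+1}-v_k,w-q_{k+1})+h\langle Aq_{k+1}-f(t_{k+1}),w-q_{k+1}\rangle\ge0\qquad\text{for all }w\in\K_\delta .
\end{equation}

\begin{proposition}\label{Prop:Euler}
For $\mathsf x\in\mathcal G$, the scheme \eqref{eq:Euler} satisfies \eqref{eq:schemeconv} as $h$ and $\delta$ tend to zero independently.
\end{proposition}

\paragraph{Proof} Take $\Kin_k=\frac12\|v_k\|^2$. The choice $w=q_k$ gives
\[
(v_{k+1}-v_k,v_{k+1})+(q_{k+1},q_{k+1}-q_k)_V\le\langle f(t_{k+1}),q_{k+1}-q_k\rangle .
\]
With \eqref{eq:discretework}, this proves (S), and hence uniform bounds. Condition (C1) follows, and (C2) holds because $\K_\delta\subset\K_\psi$. For $w\in\K^\circ_\psi$ and small $\delta$, we have $w_\delta\in\K_\delta$ and
\[
(v_{k+1},w_\delta-q_{k+1})-(v_k,w_\delta-q_k)=(v_{k+1}-v_k,w_\delta-q_{k+1})-h(v_k,v_{k+1}).
\]
Insert \eqref{eq:Euler}, use $(v_k,v_{k+1})\le\Kin_k+\Kin_{k+1}$ and sum over $k$. This gives (C3), and Theorem~\ref{Th:main}(iii) applies. \qedtext

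\section{Conclusion}
\label{Sec:conclusion}

We close with the consequences of these results and the questions they leave open.
\begin{itemize}
\item For generic data, undamped elastodynamics with the exact Signorini condition needs no impact law. The energy inequality selects one solution, and that solution conserves energy.
\item For the same data, the coefficient of restitution is a purely numerical parameter. One set $\mathcal G$ serves for all schemes and all meshes, and a new method can be treated by checking (S) and (C1)--(C3). The proof gives no rate of convergence.
\item We have not treated a prescribed smooth obstacle, nor generic obstacles in the uniform topology. In our construction nothing constrains the body between the nails. Keeping a nearby wall there would require a uniform bound on the penetration in a stiff normal compliance problem, which the energy estimate does not provide.
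\item We do not know whether Theorem~\ref{Th:schemes} holds with a consistent mass matrix, or how far the restriction on the time step can be relaxed. Coulomb friction would require a different notion of relaxed solution.
\end{itemize}

\appendix

\section{Proof of Lemma~\ref{Lem:nails}}
\label{App:nails}

We use the scaled Poincar\'e and trace inequalities
\begin{equation}\label{eq:Poincare}
\ell^{-2}\int_{\Omega_i}|\varphi-\bar\varphi|^2+\ell^{-1}\int_{Q_i}|\varphi-\bar\varphi|^2\le C\int_{\Omega_i}|\nabla\varphi|^2,
\end{equation}
where $\bar\varphi$ is the mean of $\varphi$ on $Q_i$. For $R\le\ell/2$, let $\chi_R$ be a Lipschitz cutoff equal to $1$ on $\Ball_i(R)$ and to $0$ outside $\Ball_i(2R)$, with $|\nabla\chi_R|\le C/R$.

\paragraph{Part (i)} If the claim fails, there are beds of nails $\psi_j$ outside the neighborhood, with $S=j$ and $\ell\le j^{-2}$. Their epigraphs converge to $\epi b$, because the centers become dense in $\Gamma$.

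Let $w\in\K^\circ_{\psi_j}$ and $\varphi=(w\cdot n-b_i)^+$. The function $\chi_{\ell/2}(\bar\varphi-\varphi)$ equals $\bar\varphi$ on $N_i$. So \eqref{eq:cap} and \eqref{eq:Poincare} give $S\ell^{d-1}\bar\varphi^2\le C\int_{\Omega_i}|\nabla w|^2$. Using \eqref{eq:Poincare} again and summing over $i$, we get
\[
\sum_i\int_{Q_i}\big((Bw-b_i)^+\big)^2\le C(S^{-1}+\ell)\|w\|_V^2 .
\]
This extends to $\K_{\psi_j}$ by density. Since $B$ is compact, any weak cluster point $w$ of a bounded sequence $w_j\in\K_{\psi_j}$ satisfies $Bw\le b$ a.e. By Lemma~\ref{Lem:obstacles}, $\psi_j\to b$, which is a contradiction.

\paragraph{Part (ii)} We drop the index $i$. Constants may depend on $S$, except in the bound for $\kappa$. Let $V_0$ be the closure in $V$ of the Lipschitz fields supported in $\overline{\Ball(\ell)}$. Let $\mathcal C$ be the closure of those that also satisfy $Bz\ge1$ on $N$. Define $z$ as the element of least norm in the convex set $\mathcal C$, and set
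\[
\kappa=\|z\|_V^2,\qquad\langle\mu,w\rangle=(z,\zeta w)_V .
\]
Property (a) holds by definition, and $\kappa\le\|\zeta n\|_V^2\le CS\ell^{d-1}$.

If $y\in V_0$ is Lipschitz and $By\ge0$ on $N$, then $z+sy\in\mathcal C$ for all $s\ge0$, so $(z,y)_V\ge0$. The choice $y=\zeta w$ proves (b). The choice $\pm(1-\zeta)y$, together with density, gives
\begin{equation}\label{eq:EL}
(z,y)_V=\langle\mu,y\rangle\qquad\text{for all }y\in V_0 .
\end{equation}
The fields $\zeta n+s(z-\zeta n)$ belong to $\mathcal C$ for all $s\ge0$, and their norm is minimal at $s=1$. Hence $(z,\zeta n)_V=\kappa$. With (b) and \eqref{eq:EL}, this proves (c).

By (b) and density, $\langle\mu,w\rangle=\langle\mu,\chi w\rangle$ for all $w\in V$ and all Lipschitz functions $\chi$ equal to $1$ on $N$. In particular,
\begin{equation}\label{eq:const}
\langle\mu,w\rangle=\kappa\,c\cdot n\qquad\text{if $w$ equals a constant vector $c$ near $N$.}
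\end{equation}

We next show that the energy of $z$ is concentrated near the nail. Let $\tau(R)=\int_{\Ball(\ell)\setminus\Ball(R)}|\nabla z|^2$, and fix an integer $m$. Since $R_0/\ell\to0$, we may assume that $R_0<2^{-m-1}\ell$. Among the radii $R=2^{-j}\ell$ with $2\le j\le m+1$, there is one such that
\[
\tau(R)-\tau(2R)\le C\ell^{d-1}/m .
\]
Let $c$ be the mean of $z$ on $\Ball(2R)\setminus\Ball(R)$. By \eqref{eq:Friedrichs}, $|c|\le CR^{-d/2}\ell\kappa^{1/2}\le C_m\ell^{1/2}$.

The field $y=z-\chi_R(z-c)$ belongs to $V_0$. It equals $c$ on $\Ball(R)$ and $z$ outside $\Ball(2R)$. By \eqref{eq:EL} and \eqref{eq:const}, $(z,y)_V=\kappa\,c\cdot n$. The integrand of $(y-z,y)_V$ is supported in $\Ball(2R)\setminus\Ball(R)$, and Poincar\'e's inequality on this set bounds the integral by $C(\tau(R)-\tau(2R))$. Korn's inequality in $V$ now gives
\[
\tau(\ell/2)\le\tau(2R)\le C\|y\|_V^2\le\big(C/m+C_m\ell^{1/2}\big)\ell^{d-1}.
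\]
As $m$ is arbitrary, $\tau(\ell/2)=o(\ell^{d-1})$, uniformly in $i$.

Finally, let $w\in V$, let $\bar w$ be its mean on $Q$, and write $\chi=\chi_{\ell/2}$. By \eqref{eq:EL} and \eqref{eq:const},
\[
\langle\mu,w\rangle-\kappa\,\bar w\cdot n=(z,\chi(w-\bar w))_V .
\]
Subtracting $(z,w)_V$ yields
\[
\langle\mu-Az,w\rangle-\kappa\,\bar w\cdot n=\int_{\Ball(\ell)\setminus\Ball(\ell/2)}\mathbb C\,\varepsilon(z):\varepsilon\big((\chi-1)(w-\bar w)\big).
\]
By \eqref{eq:Poincare}, the right-hand side is at most $C\tau(\ell/2)^{1/2}\|\nabla w\|_{L^2(\Omega_i)}$ in absolute value. This proves (d). \qedtext

\section{Proof of Lemma~\ref{Lem:compliance}}
\label{App:compliance}

Let $E_m$ be the span of the first $m$ eigenvectors of $A$ in $H$, and let $\Pi_m$ be the associated projection. It extends to $V'$, where it converges strongly to the identity. By density, we may assume that $v^0$ and $f$ take values in some $E_{m_0}$, and that $f$ is smooth in time.

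For $m\ge m_0$, consider in $E_m$ the globally Lipschitz differential equation
\[
\ddot u_m+Au_m=f-\Pi_mB^*p_m,\qquad p_m=\kappa(Bu_m-b)^+,\qquad u_m(0)=0,\quad\dot u_m(0)=v^0 .
\]
Its solution belongs to $H^3(0,T;V)$. We have $p_m(0)=0$ and $|\dot p_m|\le\|\kappa\|_{L^\infty}|B\dot u_m|$.

Let $u^{\mathrm f}$ be the solution for $\kappa=0$, which does not depend on $m$. The function $w=\dot u_m-\dot u^{\mathrm f}$ solves
\[
\ddot w+Aw=-\Pi_mB^*\dot p_m,\qquad w(0)=\dot w(0)=0 .
\]
Extend $\dot p_m$ by zero for $t>T$, and extend $w$ by this equation. Let $\hat w$ and $\hat q$ be the Laplace transforms of $w$ and $\dot p_m$ at a point $\lambda$ with $\operatorname{Re}\lambda=\omega>0$. Testing the transformed equation with $\lambda\hat w$ and taking real parts gives
\[
\omega\big(|\lambda|^2\|\hat w\|^2+\|\hat w\|_V^2\big)\le|\lambda|\,\|\hat q\|_{L^2(\Gamma)}\|B\hat w\|_{L^2(\Gamma)} .
\]
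The trace inequality $\|B\hat w\|_{L^2(\Gamma)}^2\le C\|\hat w\|\,\|\hat w\|_V$ then yields
\[
\|B\hat w\|_{L^2(\Gamma)}\le C\omega^{-1}\|\hat q\|_{L^2(\Gamma)} .
\]
Write $\|\cdot\|_\omega$ for the norm of $L^2((0,T)\times\Gamma)$ with weight $\exp(-2\omega t)$. By Plancherel's theorem,
\[
\|Bw\|_\omega\le C\omega^{-1}\|\dot p_m\|_\omega\le C\omega^{-1}\|\kappa\|_{L^\infty}\big(\|Bw\|_\omega+\|B\dot u^{\mathrm f}\|_\omega\big).
\]
Taking $\omega$ large, we conclude that $p_m$ is bounded in $H^1(0,T;L^2(\Gamma))$, uniformly in $m$.

Since $B^*$ is compact, $(I-\Pi_m)B^*$ tends to zero in operator norm. Therefore
\[
\ddot u_m+Au_m+B^*p_m-f=(I-\Pi_m)B^*p_m\to0\qquad\text{in }H^1(0,T;V').
\]
The positive part is continuous on $H^1(0,T;L^2(\Gamma))$, so this residual depends continuously on $u_m\in H^3(0,T;V)$. It remains to fix $m$ large and to approximate $u_m$ in $H^3(0,T;V)$ by a polynomial with coefficients in $\Lip$ that vanishes at $t=0$. \qedtext

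\end{document}
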